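\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the spreading and pulsating front theorems\\ for the periodic field-road model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the field-road model with a spatially periodic KPP reaction, M.~Zhang proved that solutions spread along the road at a speed $c^*$ given by a generalized principal eigenvalue, and that pulsating fronts exist exactly for the speeds $c\ge c^*$. We give a short, self-contained proof of both statements. A spreading speed exists because arrival times are subadditive. We identify it by applying the intermediate value theorem to the growth rate of the exponential moments of the solution. The fronts, including the critical one, come from one monotone iteration in the half-plane. The proof needs no abstract theory of spreading speeds, no truncated nonlinear problem and no moving subsolution.
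\end{abstract}

\section{Introduction}

This paper gives a direct proof of the propagation theorems of Zhang \cite{Z} for the system
\begin{equation}\label{model}
\begin{cases}
\partial_tu-D\partial_{xx}u=\nu v(t,x,0)-\mu u,&t>0,\ x\in\R,\\
\partial_tv-d\Delta v=f(x,v),&t>0,\ (x,y)\in\Omega,\\
-d\partial_yv(t,x,0)=\mu u-\nu v(t,x,0),&t>0,\ x\in\R.
\end{cases}
\end{equation}
Here $v$ is a population density in the field $\Omega=\R\times(0,\infty)$, and $u$ is the density on the road which borders it. The diffusivities $d,D$ and the exchange rates $\mu,\nu$ are positive constants. The reaction $f$ is of KPP type and periodic in $x$.

The model is due to Berestycki, Roquejoffre and Rossi, who found its spreading speed \cite{BRR} and its traveling fronts \cite{BRR2} when $f=f(v)$. Tellini \cite{T} replaced the field by a strip. Giletti, Monsaingeon and Zhou \cite{GMZ} allowed periodic exchange rates, and expressed the speed through a limit of principal eigenvalues in strips. Generalized eigenvalues for such systems are also studied in \cite{BDR,A}.

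For periodic $f$, the only proof we know of the spreading and front theorems is that of \cite{Z}. It first solves the nonlinear problem in strips, by means of the abstract theory of Weinberger \cite{W02} and Liang and Zhao \cite{LZ07,LZ10}. It then lets the width tend to infinity, using Liouville theorems and the concavity of the eigenvalues. In related problems, the usual alternative to the abstract theory is to build moving subsolutions. For spreading, these come from complex exponents \cite{BRR}, which in periodic media call for a holomorphic continuation of the eigenvalue; see \cite{H} for a recent instance. For fronts, one uses pairs of sub- and supersolutions, with a separate pair at the critical speed as in \cite{DDG}, or a further passage to the limit.

Our proof replaces these constructions by three elementary arguments.
\begin{enumerate}[(a)]
\item The times at which a solution covers the translates of its initial datum are subadditive. This defines a speed $w$, and the solution is small ahead of $x=wt+C$.
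\item The growth rate $\Lambda(\alpha)$ of the moment with weight $e^{\alpha x}$ is convex, hence continuous, in $\alpha$. By Green's formula it never lies strictly between $\alpha w$ and the growth rate of the linearized system. The intermediate value theorem then gives $w\ge c^*$.
\item A monotone recursion, started from a small stationary subsolution, produces a fixed point of the shifted period map. The solution issued from it increases in time, and is the required front.
\end{enumerate}
Strips serve only to define the eigenvalue and to supply test functions. We do not even use the continuity of the eigenvalue with respect to $\alpha$.

These arguments have antecedents. Subadditivity of arrival times is a standard tool in homogenization; see for instance Zlato\v s \cite{Zl}. We have not met (b) in this form, but it is close in spirit to the Laplace transform arguments of Diekmann and Kaper \cite{DK} and Carr and Chmaj \cite{CC} for wave profiles, and to the continuation in the exponent of Nadin and Rossi \cite{NR}. The recursion in (c) is Weinberger's \cite{W82,W02}. Our choice of its starting point removes the auxiliary wave variable, and also the passage from discrete to continuous time, for which see \cite{GR}. The preliminary material adapts \cite{BRR,GMZ,T,Z}, as indicated below.

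\section{Hypotheses and main results}

The function $f:\R\times[0,\infty)\to\R$ is locally $C^{1,\delta}$ and $L$-periodic in $x$. With $a(x):=f_v(x,0)$, we assume
\[
f(x,0)=f(x,1)=0,\qquad 0<f(x,v)\le a(x)v\ \text{ for }0<v<1,\qquad f(x,v)<0\ \text{ for }v>1.
\]
Put $m:=\min a>0$ and $M:=\max a$. The further assumptions of \cite{Z}, that $f$ is $C^2$ in $v$ and that $f(x,v)/v$ decreases in $v$, are not needed.

For $R>0$ and $\alpha\in\R$, let $\lambda_R(\alpha)$ be the number $\lambda$ for which
\begin{equation}\label{eig}
\begin{cases}
-Dp''+2D\alpha p'+(\mu-D\alpha^2)p-\nu q(x,0)=\lambda p,&x\in\R,\\
-d\Delta q+2d\alpha\partial_xq-(d\alpha^2+a(x))q=\lambda q,&x\in\R,\ 0<y<R,\\
-d\partial_yq(x,0)+\nu q(x,0)=\mu p,\qquad q(x,R)=0,&x\in\R,
\end{cases}
\end{equation}
has a solution which is $L$-periodic in $x$ and positive for $y<R$. As in \cite{Z}, set
\[
\lambda(\alpha):=\lim_{R\to\infty}\lambda_R(\alpha),\qquad c^*:=\inf_{\alpha>0}\frac{-\lambda(\alpha)}{\alpha}.
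\]
Section \ref{s:eig} shows that these numbers are well defined and that $2\sqrt{dm}\le c^*<\infty$.

\begin{theorem}\label{t:spread}
Let $(u,v)$ solve \eqref{model} with a bounded, continuous, nonnegative initial datum $(u_0,v_0)\not\equiv(0,0)$, and let $A>0$.
\begin{enumerate}[(i)]
\item If $(u_0,v_0)$ has compact support and $c>c^*$, then
\[
\lim_{t\to\infty}\ \sup_{|x|\ge ct,\ 0\le y\le A}|(u(t,x),v(t,x,y))|=0.
\]
\item If $(u_0,v_0)\le(\nu/\mu,1)$ and $0<c<c^*$, then
\[
\lim_{t\to\infty}\ \sup_{|x|\le ct,\ 0\le y\le A}|(u(t,x),v(t,x,y))-(\nu/\mu,1)|=0.
\]
\end{enumerate}
\end{theorem}

\begin{definition}\label{d:front}
A rightward pulsating front with speed $c>0$ is a classical solution of \eqref{model} for all $t\in\R$ of the form $(\phi(x-ct,x),\psi(x-ct,x,y))$. Its profile $(\phi(s,x),\psi(s,x,y))$ is continuous and $L$-periodic in $x$, and tends to $(\nu/\mu,1)$ as $s\to-\infty$ and to $(0,0)$ as $s\to+\infty$, uniformly in $x$ and locally uniformly in $y\ge0$. For a leftward front, $x-ct$ is replaced by $x+ct$ and the two limits are exchanged.
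\end{definition}

\begin{theorem}\label{t:front}
For every $c\ge c^*$, system \eqref{model} has a rightward pulsating front with speed $c$ whose profile is strictly decreasing in $s$, and a leftward one whose profile is strictly increasing in $s$. For $0<c<c^*$ it has no pulsating front with values between $(0,0)$ and $(\nu/\mu,1)$, and in particular no monotone one.
\end{theorem}

These statements contain Theorems 2.5 and 2.7 of \cite{Z}. The nonlinear results in strips, which are intermediate steps there, are neither used nor reproved here. We take as known the classical theory of scalar equations (solvability, maximum principles, Hopf's lemma, Harnack's inequality, $L^p$ and Schauder estimates \cite{GT,LSU}) and the Krein--Rutman theorem.

\medskip
\noindent{\bf Outline of the paper.} Section \ref{s:prel} treats the Cauchy problem and local convergence to the positive state. Section \ref{s:eig} constructs the eigenvalues. Arguments (a), (b) and (c) are carried out in Section \ref{s:main}.

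\section{Preliminaries}\label{s:prel}

From now on $u$ stands for $\mu/\nu$ times the road density, so that the positive steady state is $(1,1)$. We regard a pair $U=(u,v)$ as one function on the disjoint union $X=\R\sqcup\overline\Omega$, with $y=0$ on the road, and put $X_R=X\cap\{y\le R\}$. Constants and functions of $x$ are viewed as pairs with equal components. Define
\[
\cL_bU=\big(D\partial_{xx}u+\mu(v|_{y=0}-u),\ d\Delta v+bv\big),\qquad
\cB U=\big(-d\partial_yv+\nu(v-u)\big)\big|_{y=0},
\]
and $\cL=\cL_a$. Then \eqref{model} reads
\begin{equation}\label{sys}
\partial_tU=\cL U-\big(0,\ av-f(x,v)\big),\qquad\cB U=0.
\end{equation}
The difference $W$ of two bounded solutions satisfies $\partial_tW=\cL_bW$ and $\cB W=0$ with a bounded coefficient $b$. We denote by $\tau$ the shift $\tau U(x,y)=U(x+L,y)$, and by $\cK$ the set $C(X;[0,1])$ with locally uniform convergence.

\subsection{Comparison and the Cauchy problem}

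The next two propositions are standard for $f=f(v)$; see \cite[Section 3]{BRR} and \cite[Section 2.1]{GMZ}. We recall the arguments, which are unaffected by the dependence on $x$.

\begin{proposition}\label{p:max}
Let $b(t,x,y)$ be bounded. Let $W$ be continuous and bounded below on $[0,T]\times X$, with $W(0)\ge0$, and suppose that $\partial_tW\ge\cL_bW$ and $\cB W\ge0$ classically for $t>0$. Then $W\ge0$. If $W(0)\not\equiv0$, then $W>0$ for $t>0$.

The conclusion $W\ge0$ also holds with $X$ replaced by a box $X\cap\{|x|\le\ell,\ y\le h\}$, provided $W\ge0$ where $|x|=\ell$ or $y=h$.
\end{proposition}

\begin{proof}
For $K$ large in terms of $\|b\|_\infty$, the pair
\begin{equation}\label{H}
H=e^{Kt}\big(1+x^2,\ 1+x^2+(y-1)^2\big)
\end{equation}
satisfies $\partial_tH>\cL_bH$ and $\cB H>0$. So does $W+\eps H$, which is positive at $t=0$ and near spatial infinity (or on the sides and top of the box). At a first zero, one of these strict inequalities would fail. Hence $W+\eps H>0$ for all $\eps>0$, and $W\ge0$.

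Write $W=(u,v)$. By the scalar strong maximum principle, a component which is nontrivial at $t=0$ is positive for $t>0$ in the interior of its domain. If $u>0$, then $\cB W\ge0$ excludes zeros of $v$ on $y=0$, so $v>0$. If $v>0$ in $\Omega$, then Hopf's lemma and $\cB W\ge0$ give $v>0$ on $y=0$, and the road inequality gives $u>0$.
\end{proof}

\begin{proposition}\label{p:cauchy}
Each bounded continuous $U_0\ge0$ gives a unique bounded nonnegative classical solution $S_tU_0$ of \eqref{sys}. Moreover:
\begin{enumerate}[(i)]
\item $S_t$ preserves order, commutes with $\tau$, and maps $\cK$ continuously into itself.
\item For some $\gamma>0$ and each $t_0>0$, the solutions with data in $\cK$ are uniformly bounded in $C^{1+\gamma/2,2+\gamma}([t_0,\infty)\times X)$.
\item If $U_0\le Z$, where $\cL Z\le\sigma Z$ and $\cB Z=0$, then $S_tU_0\le e^{\sigma t}Z$.
\end{enumerate}
\end{proposition}

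\begin{proof}
Start from $v^0=\max(1,\sup U_0)$. With initial datum $U_0$, solve the road equation with source $v^{n-1}$ to get $u^n$, and then the scalar Robin problem in the field with source $u^n$ to get $v^n$. The iterates decrease and stay above those started from $v^0=0$, so their limit attains the initial datum continuously. For positive times, $L^p$ estimates on the road bound $u^n$ in $C^{(1+\gamma)/2,1+\gamma}$. The $L^p$ and Schauder estimates for the Robin problem then bound $v^n$ in $C^{1+\gamma/2,2+\gamma}$, and Schauder estimates do the same for $u^n$. This gives existence and (ii).

Uniqueness, order preservation and (iii) follow from Proposition \ref{p:max} and $f\le av$. Uniqueness gives $S_t\tau=\tau S_t$. Finally, if $U_n\to U$ in $\cK$ and $\eps>0$, then $|U_n-U|\le\eps H(0)$ for large $n$, with $H$ as in \eqref{H}. Hence $|S_tU_n-S_tU|\le\eps H(t)$.
\end{proof}

\subsection{Local convergence to the positive state}

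Let
\[
\cM=\{W\in\cK:\ S_tW\ge W\text{ for all }t\ge0\}.
\]
Solutions starting in $\cM$ are nondecreasing in time. By Proposition \ref{p:cauchy}(i), $\cM$ is closed and is stable under $S_t$, under $\tau^{\pm1}$, and under taking the maximum of two elements.

We use a trigonometric subsolution similar to those of \cite{T,Z}. Taking it almost flat makes a Liouville theorem unnecessary.

\begin{lemma}\label{l:hair}
If $U_0\in\cK\setminus\{0\}$, then $S_tU_0\to1$ locally uniformly as $t\to\infty$. Moreover, there is a compactly supported Lipschitz function $\chi\in\cK\setminus\{0\}$ with $\eps\chi\in\cM$ for $0<\eps\le1/2$.
\end{lemma}

\begin{proof}
Fix $\theta=\cos\beta$ with $0<\beta<\pi/2$, and choose $\eta>0$ with $f(x,v)\ge\eta v$ for $0\le v\le\theta$. For $\omega>0$ put $p=\theta-(d\omega/\nu)\sin\beta$. Define
\[
\chi=\cos(\omega x)\,\big(p,\ \cos(\omega y-\beta)\big)\quad\text{in the box }\{|\omega x|\le\pi/2,\ \omega y\le\beta+\pi/2\},
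\]
and $\chi=0$ elsewhere. Then $\cB\chi=0$. For all small $\omega$ we have $0<p<1$ and
\[
(1+D)\omega^2p\le\mu(\theta-p),\qquad(1+2d)\omega^2\le\eta.
\]
Thus $g(t)\chi$ is a subsolution of \eqref{sys} in the box whenever $0<g\le\theta$ and $g'\le\omega^2g$. Proposition \ref{p:max}, applied on two successive time intervals, gives
\[
S_t(\eps\chi)\ge\min(\eps e^{\omega^2t},\theta)\,\chi\qquad\text{for }0<\eps\le\theta,\ t\ge0.
\]
The choice $\theta=1/2$ proves the second assertion.

If $U_0\not\equiv0$, then $S_1U_0$ is positive, so it lies above some $\eps\chi$. Therefore $S_tU_0\ge\theta\chi$ for large $t$. As $\omega\to0$, we have $\theta\chi\to\theta^2$ locally uniformly. Since $\theta<1$ is arbitrary, the first assertion follows.
\end{proof}

\section{The eigenvalue problems in the strip and in the half-plane}\label{s:eig}

We work with the growth rates $k_R=-\lambda_R$ and $k=-\lambda$. With $\kappa(\alpha):=(d+D)\alpha^2+M$, note that
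\begin{equation}\label{kappa}
\cL e^{-\alpha x}\le\kappa(\alpha)e^{-\alpha x},\qquad\cB e^{-\alpha x}=0.
\end{equation}
Let $\rho$ be the measure on $X$ equal to $(\nu/\mu)\dd x$ on the road and to $\mathrm dx\dd y$ in the field. Suppose that $U=(u,v)$ and $Z=(p,q)$ belong to $C^2(X_R)$, with $\cB U=\cB Z=0$ and $q(\cdot,R)=0$. Integration by parts gives Green's formula
\begin{equation}\label{green}
\int_{X_R}(Z\,\cL U-U\,\cL Z)\dd\rho=-d\int v(x,R)\,\partial_yq(x,R)\dd x.
\end{equation}
Indeed, the road contributes $\nu\int(pv-uq)|_{y=0}\dd x$, and the lower boundary of the field contributes the opposite. We integrate either over $0<x<L$, when $e^{\alpha x}U$ and $e^{-\alpha x}Z$ are periodic for some $\alpha$, or over all $x$, when the products of their derivatives of order at most two decay exponentially. In both cases there are no lateral terms.

\begin{proposition}\label{p:strip}
For $R>0$ and $\alpha\in\R$, there is a unique number $k_R(\alpha)$ for which
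\[
\cL Z=k_R(\alpha)Z\ \text{ in }X_R,\qquad\cB Z=0,\qquad Z|_{y=R}=0
\]
has a solution $Z_{\alpha,R}=e^{-\alpha x}\Phi_{\alpha,R}\in C^2(X_R)$ with $\Phi_{\alpha,R}$ periodic and positive for $y<R$. This solution has $\partial_yZ_{\alpha,R}<0$ on $y=R$. The number $k_R(\alpha)$ is even in $\alpha$ and nondecreasing in $R$, and
\begin{equation}\label{bounds}
d\alpha^2+m-d\pi^2/R^2\le k_R(\alpha)\le\kappa(\alpha).
\end{equation}
\end{proposition}

Up to the rescaling of the road component, this is problem \eqref{eig}. The duality proof of evenness is taken from \cite{Z}.

\begin{proof}
{\it Step 1. Existence.} Fix $\sigma>\kappa(\alpha)$ and consider the periodic problem
\[
\sigma\Phi-e^{\alpha x}\cL(e^{-\alpha x}\Phi)=G,\qquad\cB\Phi=0,\qquad\Phi|_{y=R}=0.
\]
Over one period, its quadratic form at $\Phi=(p,q)$ is at least
\[
\int\big(\min(d,D)|\nabla\Phi|^2+(\sigma-\kappa(\alpha))\Phi^2\big)\dd\rho+\nu\int(p-q|_{y=0})^2\dd x.
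\]
The Lax--Milgram theorem gives a unique solution. Elliptic regularity, first on the road and then in the field, shows that $G\mapsto\Phi$ is compact on the space of periodic $C^1$ pairs vanishing on $y=R$, with values in $C^2$.

If $G\ge0$, testing with $\min(\Phi,0)$ gives $\Phi\ge0$. If also $G\not\equiv0$, then $q\not\equiv0$, since otherwise $\cB\Phi=0$ would force $\Phi=0$. The strong maximum principle and Hopf's lemma give $\Phi>0$ for $y<R$ and $\partial_yq(\cdot,R)<0$. Thus our compact operator maps the nonzero elements of the nonnegative cone into its interior. By the Krein--Rutman theorem, such an operator has an eigenvector in that interior, with an eigenvalue $r>0$. Take $k_R(\alpha)=\sigma-1/r$.

{\it Step 2. Properties.} Fix $Z=Z_{-\alpha,R}=(p,q)$ and use \eqref{green} over one period. Its right side is nonnegative when $U\ge0$, and vanishes when $U|_{y=R}=0$. Taking $U=Z_{\alpha,R}$ gives $k_R(\alpha)=k_R(-\alpha)$ for every positive eigenfunction, which also proves uniqueness. Taking $U=Z_{\alpha,R'}$ with $R'>R$ gives $k_{R'}(\alpha)\ge k_R(\alpha)$. Taking $U=e^{-\alpha x}$ gives $k_R(\alpha)\le\kappa(\alpha)$. Finally, with $h=e^{-\alpha x}\sin(\pi y/R)$,
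\[
\int_0^L\!\!\int_0^R\Big(k_R(\alpha)-a-d\alpha^2+\frac{d\pi^2}{R^2}\Big)qh
=d\int_0^L\!\!\int_0^R(h\Delta q-q\Delta h)=d\int_0^L(q\,\partial_yh)|_{y=0}>0,
\]
which yields the lower bound.
\end{proof}

Hence $k(\alpha)=\lim_{R\to\infty}k_R(\alpha)$ exists, is even, and satisfies
\begin{equation}\label{kbounds}
d\alpha^2+m\le k(\alpha)\le\kappa(\alpha).
\end{equation}
In particular $2\sqrt{dm}\le c^*<\infty$. The reflection $x\mapsto-x$ replaces $k(\alpha)$ by $k(-\alpha)$, so it leaves $c^*$ unchanged. It is therefore enough to study propagation to the right.

\begin{lemma}\label{l:half}
For each $\alpha\in\R$ there is a positive pair $Z_\alpha=e^{-\alpha x}\Phi_\alpha$ on $X$, with $\Phi_\alpha$ periodic, such that $\cL Z_\alpha=k(\alpha)Z_\alpha$ and $\cB Z_\alpha=0$.
\end{lemma}

\begin{proof}
For $R\ge2$, normalize $\max_{X_1}\Phi_{\alpha,R}=1$. By \eqref{bounds}, the field equation has coefficients bounded independently of $R$. The interior Harnack inequality, applied from the line $y=1$, bounds $\Phi_{\alpha,R}$ on each $X_A$ uniformly in $R\ge A+1$. By elliptic estimates, a subsequence converges in $C^2_{\rm loc}(X)$ as $R\to\infty$. The limit $\Phi_\alpha$ is nonnegative and periodic, and $\max_{X_1}\Phi_\alpha=1$. Proposition \ref{p:max}, applied to $e^{k(\alpha)t}Z_\alpha$, shows that it is positive.
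\end{proof}

\section{Propagation along the road: Proofs of Theorems \ref{t:spread} and \ref{t:front}}\label{s:main}

\subsection{The spreading speed}

In the next two lemmas, $U(t)=(u,v)=S_tU_0$, where $U_0\in\cK\setminus\{0\}$ has compact support and $U_0\le1/2$. Constants $C$ may change from line to line, but do not depend on $t$, $x$, $y$ or $n$.

\begin{lemma}\label{l:w}
There is $w\in(0,\infty]$ with the following properties.
\begin{enumerate}[(i)]
\item If $0<c<w$ and $A>0$, then $U(t)\to1$ as $t\to\infty$, uniformly for $0\le x\le ct$ and $y\le A$.
\item If $w<\infty$, then for all $\eta\in(0,1)$ and $R>0$ there is $C$ such that $v(t,x,y)\le\eta$ whenever $t\ge1$, $y\le R$ and $x\ge wt+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:hair}, the arrival times
\[
t_n=\min\{t\ge0:\ \tau^nU(s)\ge U_0\text{ for all }s\ge t\},\qquad n=0,1,2,\dots,
\]
are finite. Comparison gives
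\begin{equation}\label{restart}
\tau^nU(t_n+s)\ge U(s)\qquad\text{for all }s\ge0.
\end{equation}
Applying $\tau^j$ with $s\ge t_j$ shows that $t_{n+j}\le t_n+t_j$. By Fekete's lemma, we can define $w$ by
\[
\frac Lw=\lim_{n\to\infty}\frac{t_n}n=\inf_{n\ge1}\frac{t_n}n.
\]

(i) Take $c'\in(c,w)$, so that $t_n\le nL/c'+C$. For $0\le nL\le ct$ we have $t-t_n\ge(1-c/c')t-C$. By \eqref{restart} and Lemma \ref{l:hair}, $\tau^nU(t)\ge U(t-t_n)\to1$ on $\{0\le x\le L,\ y\le A\}$, uniformly in these $n$.

(ii) Let $\ell$ be a common Lipschitz constant of the functions $v(t)$, $t\ge1$. Choose a finite $\eta/(2\ell)$-net $\{z_i\}$ of $[0,L]\times[0,R]$, and put $V_i=\big(0,(\eta/2-\ell|\cdot-z_i|)_+\big)$. By Lemma \ref{l:hair} there is $s_0$ such that $S_sV_i\ge U_0$ for all $s\ge s_0$ and all $i$.

Suppose that $v(t,x,y)>\eta$ with $t\ge1$, $x\ge0$ and $y\le R$, and let $n=\lfloor x/L\rfloor$. Then $\tau^nU(t)\ge V_i$ for some $i$, so $t_n\le t+s_0$. Consequently
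\[
x<nL+L\le wt_n+L\le wt+ws_0+L.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:key}
The speed $w$ satisfies $w\ge c^*$.
\end{lemma}

\begin{proof}
We may assume $w<\infty$. For $\alpha\in\R$ define
\[
\Lambda_R(\alpha)=\limsup_{t\to\infty}\frac1t\log\int_{X_R}e^{\alpha x}(R-y)\,U(t)\dd\rho,\qquad
\Lambda(\alpha)=\lim_{R\to\infty}\Lambda_R(\alpha).
\]
The second limit is nondecreasing.

{\it Step 1. The function $\Lambda$ is continuous, $\Lambda(0)\le0$, and $\Lambda(\alpha)\ge k(\alpha)-M$.} By \eqref{kappa} and Proposition \ref{p:cauchy}(iii), for every $\beta>0$,
\begin{equation}\label{tail}
U(t)\le\min\big(1,\ C_\beta\,e^{\kappa(\beta)t-\beta|x|}\big).
\end{equation}
Thus $\Lambda(\alpha)\le\kappa(|\alpha|+1)$. For $\alpha=0$ the integral is $O(t)$, so $\Lambda(0)\le0$.

Write $Z_{-\alpha,R}=(p,q)$ and set
\[
J(t)=\int_{X_R}Z_{-\alpha,R}\,U(t)\dd\rho>0\qquad(t\ge1).
\]
By Proposition \ref{p:strip}, $Z_{-\alpha,R}$ lies between two positive multiples of $e^{\alpha x}(R-y)$. Hence $\limsup t^{-1}\log J(t)=\Lambda_R(\alpha)$. Interpolating between \eqref{tail} and Proposition \ref{p:cauchy}(ii), we see that $\partial_tU$, $\nabla U$ and $\nabla^2U$ also decay faster than any exponential in $x$, locally uniformly in $t\ge1$. We may therefore differentiate $J$ and use \eqref{sys} and \eqref{green}. This gives
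\begin{equation}\label{J}
J'\ge k_R(\alpha)J-\int_\R\!\int_0^R\big(av-f(x,v)\big)\,q\dd y\dd x.
\end{equation}
Since $av-f\le Mv$, we get $J'\ge(k_R(\alpha)-M)J$, and so $\Lambda(\alpha)\ge k(\alpha)-M$.

By H\"older's inequality, the logarithm in the definition of $\Lambda_R$ is convex in $\alpha$. Upper limits preserve convexity. Thus $\Lambda$ is a finite convex function on $\R$, and is continuous.

{\it Step 2. If $\alpha>0$ and $\Lambda(\alpha)>\alpha w$, then $\Lambda(\alpha)\ge k(\alpha)$.} Otherwise we can fix $R$ large and $\eps>0$ small such that
\[
\alpha w<\Lambda_R(\alpha)<r:=k_R(\alpha)-\eps.
\]
Choose $\eta\in(0,1)$ with $av-f(x,v)\le\eps v$ for $0\le v\le\eta$. By Lemma \ref{l:w}(ii),
\[
av-f(x,v)\le\eps v+M\mathbf 1_{\{x\le wt+C\}}\qquad\text{for }t\ge1,\ y\le R.
\]
As $q\le Ce^{\alpha x}$, inequality \eqref{J} gives $J'\ge rJ-Ce^{\alpha wt}$, that is,
\[
(e^{-rt}J)'\ge-Ce^{-(r-\alpha w)t}.
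\]
Since $r>\Lambda_R(\alpha)$, we have $e^{-rt}J(t)\to0$. Integration over $[t,\infty)$ yields $J(t)\le Ce^{\alpha wt}$. This contradicts $\Lambda_R(\alpha)>\alpha w$.

{\it Step 3. Conclusion.} Let $0<\eps<m$. By Step 1 and \eqref{kbounds}, the continuous function $\Lambda(\alpha)-\alpha w$ is nonpositive at $0$ and tends to $+\infty$ as $\alpha\to\infty$. It therefore equals $\eps$ at some $\alpha>0$. Step 2 and the bound $k\ge m$ give
\[
\alpha w\ge k(\alpha)-\eps\ge(1-\eps/m)\,k(\alpha)\ge(1-\eps/m)\,\alpha c^*.
\]
Divide by $\alpha$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spread}]
By reflection, it suffices to consider $x\ge0$.

(i) Choose $\alpha>0$ with $k(\alpha)<c\alpha$. The initial datum lies below a multiple of $Z_\alpha$. By Proposition \ref{p:cauchy}(iii), the solution is at most $Ce^{k(\alpha)t-\alpha x}$ on $X_A$. This tends to $0$ uniformly for $x\ge ct$.

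(ii) The initial datum belongs to $\cK$ and lies above some compactly supported $U_0\in\cK\setminus\{0\}$ with $U_0\le1/2$. The solution lies between $S_tU_0$ and $1$, and Lemmas \ref{l:w}(i) and \ref{l:key} apply.
\end{proof}

\subsection{Pulsating fronts}

\begin{proof}[Proof of Theorem \ref{t:front}]
By reflection, it suffices to treat rightward fronts. In Steps 1--3 we fix $c\ge c^*$ and put $T=L/c$.

{\it Step 1. A monotone recursion.} Let $0<\eps\le1/2$ and $T_\eps=L/(c+\eps)$. With $\chi$ from Lemma \ref{l:hair}, define
\[
W_0=\eps\chi,\qquad W_{n+1}=\max\big(\eps\chi,\ \tau S_{T_\eps}W_n\big).
\]
This sequence is nondecreasing and stays in $\cM$. By Proposition \ref{p:cauchy}(ii), it is Lipschitz uniformly in $n$ and $\eps$. Its limit $W^\eps\in\cM$ satisfies $W^\eps=\max(\eps\chi,\tau S_{T_\eps}W^\eps)$, and hence
\begin{equation}\label{almost}
0\le W^\eps-\tau S_{T_\eps}W^\eps\le\eps.
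\end{equation}

Choose $\alpha>0$ with $k(\alpha)\le(c+\eps)\alpha$, and a multiple $Z$ of $Z_\alpha$ with $Z\ge\chi$. If $W_n\le Z$, then
\[
\tau S_{T_\eps}W_n\le e^{k(\alpha)T_\eps-\alpha L}Z\le Z.
\]
By induction $W^\eps\le Z$. Thus the road component $u^\eps$ of $W^\eps$ satisfies $u^\eps(nL)\to0$ as $n\to\infty$. On the other hand, \eqref{almost} gives $\tau^{-n}W^\eps\ge S_{nT_\eps}W^\eps$, so $u^\eps(-nL)\to1$ by Lemma \ref{l:hair}. After replacing $W^\eps$ by a suitable translate $\tau^jW^\eps$, which still lies in $\cM$ and satisfies \eqref{almost}, we have
\begin{equation}\label{norm}
u^\eps(0)\ge1/2\ge u^\eps(L).
\end{equation}

{\it Step 2. A fixed point.} By the Arzel\`a--Ascoli theorem, $W^\eps\to W\in\cM$ along a sequence $\eps\to0$. Proposition \ref{p:cauchy}(i),(ii) lets us pass to the limit in \eqref{almost}, and we obtain
\[
W=\tau S_TW.
\]
By \eqref{norm}, $W$ is neither $0$ nor $1$.

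{\it Step 3. The front.} For $t\in\R$ set $U(t)=\tau^nS_{t+nT}W$, where $n$ is any integer with $t+nT\ge0$. By Step 2 this does not depend on $n$. It defines a solution of \eqref{sys} for all times, which is nondecreasing in $t$ and satisfies
\begin{equation}\label{puls}
U(t+T,x+L,y)=U(t,x,y).
\end{equation}
Lemma \ref{l:hair} gives $U(t)\to1$ in $\cK$ as $t\to+\infty$. As $t\to-\infty$, monotonicity and the Lipschitz bound give a limit $V$ in $\cK$. For all $t\ge0$ we have $W=S_tU(-t)\ge S_tV$. Since $W\not\equiv1$, Lemma \ref{l:hair} forces $V=0$.

Let $h>0$. If $U(t+h)\equiv U(t)$ for some $t$, then $U(t)=\lim_nU(t+nh)=1$. By \eqref{puls}, $U(t-nT)=1$ for all $n$, which contradicts $V=0$. Proposition \ref{p:max} now shows that $U(t+h)>U(t)$ everywhere, for every $t$.

The profile $(\phi,\psi)(s,x,y)=U\big((x-s)/c,x,y\big)$ is therefore strictly decreasing in $s$. It is $L$-periodic in $x$ by \eqref{puls}. It has the limits required in Definition \ref{d:front}, and by periodicity they are uniform in $x$.

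{\it Step 4. There is no slower front.} Let $U=(u,v)$ be a rightward front with $0\le U\le1$ and speed $c\in(0,c^*)$. Then $U(0)\in\cK\setminus\{0\}$. Apply Theorem \ref{t:spread}(ii) with a speed in $(c,c^*)$. For every fixed $x$,
\[
u(0,x)=u(nL/c,\ x+nL)\to1\qquad\text{as }n\to\infty.
\]
Thus $u(0,\cdot)\equiv1$, whereas $u(0,x)=\phi(x,x)\to0$ as $x\to+\infty$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A} E.~Affili, A Fisher-KPP model with a fast diffusion line in periodic media, arXiv:2009.14760.

\bibitem{BDR} H.~Berestycki, R.~Ducasse, L.~Rossi, Generalized principal eigenvalues for heterogeneous road-field systems, arXiv:1810.13180.

\bibitem{BRR} H.~Berestycki, J.-M.~Roquejoffre, L.~Rossi, The influence of a line with fast diffusion on Fisher-KPP propagation, \emph{J. Math. Biol.} 66 (2013), 743--766.

\bibitem{BRR2} H.~Berestycki, J.-M.~Roquejoffre, L.~Rossi, Travelling waves, spreading and extinction for Fisher-KPP propagation driven by a line with fast diffusion, \emph{Nonlinear Anal.} 137 (2016), 171--189.

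\bibitem{CC} J.~Carr, A.~Chmaj, Uniqueness of travelling waves for nonlocal monostable equations, \emph{Proc. Amer. Math. Soc.} 132 (2004), 2433--2439.

\bibitem{DDG} L.~Deng, A.~Ducrot, Q.~Griette, Front propagation into unstable states for periodic monotone reaction-diffusion systems, arXiv:2503.11369.

\bibitem{DK} O.~Diekmann, H.~G.~Kaper, On the bounded solutions of a nonlinear convolution equation, \emph{Nonlinear Anal.} 2 (1978), 721--737.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GMZ} T.~Giletti, L.~Monsaingeon, M.~Zhou, A KPP road-field system with spatially periodic exchange terms, \emph{Nonlinear Anal.} 128 (2015), 273--302.

\bibitem{GR} T.~Giletti, L.~Rossi, Pulsating solutions for multidimensional bistable and multistable equations, arXiv:1901.07256.

\bibitem{H} Y.~Hu, Periodic KPP equations in hyperbolic space, arXiv:2611.02923.

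\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LZ07} X.~Liang, X.-Q.~Zhao, Asymptotic speeds of spread and traveling waves for monotone semiflows with applications, \emph{Comm. Pure Appl. Math.} 60 (2007), 1--40.

\bibitem{LZ10} X.~Liang, X.-Q.~Zhao, Spreading speeds and traveling waves for abstract monostable evolution systems, \emph{J. Funct. Anal.} 259 (2010), 857--903.

\bibitem{NR} G.~Nadin, L.~Rossi, Transition waves for Fisher-KPP equations with general time-heterogeneous and space-periodic coefficients, arXiv:1603.00428.

\bibitem{T} A.~Tellini, Propagation speed in a strip bounded by a line with different diffusion, \emph{J. Differential Equations} 260 (2016), 5956--5986.

\bibitem{W82} H.~F.~Weinberger, Long-time behavior of a class of biological models, \emph{SIAM J. Math. Anal.} 13 (1982), 353--396.

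\bibitem{W02} H.~F.~Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, \emph{J. Math. Biol.} 45 (2002), 511--548.

\bibitem{Z} M.~Zhang, Spreading speeds and pulsating fronts for a field-road model in a spatially periodic habitat, arXiv:2205.05332.

\bibitem{Zl} A.~Zlato\v s, Homogenization for time-periodic KPP reactions, arXiv:2203.15962.

\end{thebibliography}

\end{document}
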